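\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pdeg}{pdeg}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}

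\begin{document}

\title[Hecke modifications in arbitrary genus]{Moduli spaces of Hecke
modifications in arbitrary genus and an obstruction to symplectic
Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Boozer introduced moduli spaces $\calP_M(C,m,n)$ of Hecke modifications
over a curve $C$, embedded them into moduli spaces of stable parabolic
bundles in genus 0 and 1, and conjectured that such an embedding exists
in every genus. We prove this conjecture and find the exact range of
parabolic weights for which it holds. For an elliptic curve $X$ we compute
$\calP_M(X,1,n)$ for all $n$. Boozer also conjectured that
$\calP_M(C,3,2r)$ is the correct generalization of the Seidel--Smith space.
We show that, with its canonical symplectic form and monodromy action, it
fails to reproduce Khovanov homology in every positive genus, already for
$r=1$. In fact, no compact symplectic manifold or finite type Liouville
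manifold with a mapping class group action can compute Khovanov homology
from Heegaard splittings of positive genus using closed Lagrangians.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Khovanov homology \cite{Khovanov} of a link in $S^3$ has a symplectic
description. A sphere that cuts the link into two systems of $r$ unknotted
arcs determines two Lagrangians in the Seidel--Smith space $\calY(S^2,2r)$,
and in characteristic zero their Floer homology is Khovanov homology with
its bigrading collapsed \cite{Abouzaid-Smith,Seidel-Smith}. If the sphere
could be replaced by a Heegaard surface of positive genus, one could hope
to extend Khovanov homology to links in other 3-manifolds.

With this aim, Boozer \cite{Boozer} associated to a curve $C$ complex
manifolds $\calP_M(C,m,n)$. They parameterize stable rank 2 parabolic
bundles with $m$ marked points, together with Hecke modifications at $n$
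further points whose result is semistable. He showed that
$\calP_M(\CP^1,3,2r)$ is the Seidel--Smith space. By listing all Hecke
modifications over rational and elliptic curves, he obtained an open
embedding $\calP_M(C,m,n)\to M^s(C,m+n)$ in genus 0 and 1, and he computed
$\calP_M(X,1,n)$ for an elliptic curve $X$ and $n\le 2$. He made three
conjectures: that the embedding exists in every genus, that in genus 0 it
agrees with an embedding due to Woodward, and that $\calP_M(C,3,2r)$ is
the correct generalization of the Seidel--Smith space.

We begin by proving the first conjecture in a sharp form. Put
$\epsilon(0)=0$, $\epsilon(n)=1$ for $n$ odd, and $\epsilon(n)=2$ for $n$
even and positive.

\begin{theorem}
\label{thm:embedding}
Let $C$ be a curve of any genus, let $0<\mu<1/2$, and suppose that
$\calP_M(C,m,n)$ is nonempty. If $(m+\epsilon(n))\mu<1$, then sending each
bundle to itself defines an open embedding
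\[
  \calP_M(C,m,n)\to M^s_\mu(C,m+n).
\]
If $(m+\epsilon(n))\mu\ge 1$, then some point of $\calP_M(C,m,n)$ is not
stable for the weight $\mu$.
\end{theorem}

Here $M^s_\mu(C,m+n)$ denotes the moduli space of stable parabolic bundles
of weight $\mu$, and the conjecture is the case $\mu\ll1$. For $m=3$ and
$n=2r>0$ the range is $\mu<1/5$. It excludes the traceless weight $\mu=1/4$,
at which the calculations offered in \cite[Section 6]{Boozer} as evidence
for the third conjecture were made. The second conjecture, checked in
\cite{Boozer} for $r\le2$, has a short proof for all $r$, which we give in
Theorem \ref{thm:woodward}.

For elliptic curves we remove the restriction $n\le2$:

\begin{theorem}
\label{thm:elliptic}
For an elliptic curve $X$ and every $n\ge0$, we have
\[
  \calP_M(X,1,n)\cong
  \begin{cases}
    (\CP^1)^{n+1}-\{\Pf A=0\} & \text{for $n$ odd,}\\
    (\CP^1)^{n+1}-\{\Theta_c=\Theta_{c'}=0\} & \text{for $n$ even.}
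  \end{cases}
\]
\end{theorem}

Here $\Pf A$ is an explicit Pfaffian of multidegree $(2,\dots,2)$, and
$\Theta_c,\Theta_{c'}$ are explicit determinants of multidegree
$(1,\dots,1)$; see Section \ref{sec:elliptic}. The closest earlier work is
that of Fassarella, Loray and Muniz \cite[Section 2]{FLM}, which extends
\cite{Vargas}. In our terms, they show that for $n$ odd the removed locus
is a hypersurface of multidegree $(2,\dots,2)$. What we add is its
equation and the case of even $n$.

The third conjecture is informal. We take it in the sense of the program
in \cite[Section 6]{Boozer}: the space should carry a symplectic form, an
action of the mapping class group up to Hamiltonian isotopy, and closed
Lagrangians for handlebodies with unknotted arcs, in such a way that Floer
homology returns Khovanov homology for knots in $S^3$. We find an
obstruction to this program that does not depend on the choice of space.

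\begin{theorem}
\label{thm:obstruction}
Let $g,r\ge1$. There are a genus $g$, $r$-bridge splitting of the unknot
and mapping classes $\gamma_k$ of its marked Heegaard surface, such that
regluing by $\gamma_k$ gives a knot $K_k$ in $S^3$ and the following holds.
For every tame action of the mapping class group on any symplectic
manifold $\calY$, and all closed Lagrangians $L_0,L_1\subset\calY$,
\[
  \lim_{k\to\infty}\frac{\iota(L_0,\gamma_kL_1)}{\dim\Kh(K_k;\Q)}=0.
\]
\end{theorem}

Here $\iota$ is the least number of transverse intersection points
attainable by Hamiltonian isotopy, which bounds the rank of Floer homology
from above. Tameness is defined in Definition \ref{def:tame}. Every action
on a compact manifold is tame, as is every exact action on a finite type
Liouville manifold (where Lagrangians are taken to be exact). The knots
$K_k$ are torus knots. Their braid index grows exponentially in $k$, and
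their Khovanov homology grows faster than any power of the braid index.
But $\gamma_k$ has word length linear in $k$, so the numerator grows at most
exponentially.

Theorem \ref{thm:obstruction} does not immediately apply to Boozer's
spaces, which are noncompact and have finite volume. He proposes to pull
back the canonical symplectic form along the embedding and to obtain the
action by monodromy. We carry out this proposal for $r=1$, for both of his
candidates:

\begin{theorem}
\label{thm:monodromy}
Let $C$ have genus $g\ge1$, let $m\in\{1,3\}$, and let $0<\mu<1/(m+2)$.
Give $\calP_M(C,m,2)$ the symplectic form pulled back from
$M^s_\mu(C,m+2)$. Then symplectic monodromy exists, is unique up to
Hamiltonian isotopy, and defines a tame action of the mapping class group.
\end{theorem}

\begin{corollary}
\label{cor:false}
With this form and action, no choice of closed Lagrangians in
$\calP_M(C,3,2)$ or $\calP_M(C,1,2)$ reproduces the Khovanov homology of
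knots in $S^3$. Thus the third conjecture, with the proposed form and
action, fails in every positive genus.
\end{corollary}

For $r\ge2$ we do not construct the monodromy action on
$\calP_M(C,m,2r)$, and we make no claim about actions that are not tame.
Nor do we exclude that these Floer homologies define invariants different
from Khovanov homology.

Section \ref{sec:terminology} fixes terminology, and Section
\ref{sec:genus} contains the proof of Theorem \ref{thm:embedding}.
Sections \ref{sec:rational} and \ref{sec:elliptic} treat rational and
elliptic curves. Theorems \ref{thm:obstruction} and \ref{thm:monodromy} are
proved in Section \ref{sec:topology}.

\section{Terminology}
\label{sec:terminology}

Our conventions are those of \cite{Boozer}. Fix a smooth connected
projective complex curve $C$ of genus $g$, with distinct points
$q_1,\dots,q_m,p_1,\dots,p_n$. We consider quasi-parabolic bundles
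\[
  \calE=(E,\ell_{q_1},\dots,\ell_{q_m},\ell_{p_1},\dots,\ell_{p_n}),
\]
where $E$ is a rank 2 bundle with trivial determinant and $\ell_x$ is a
line in the fiber $E_x$. The $\ell_{q_i}$ are called \emph{marking lines}
and the $\ell_{p_i}$ are called \emph{Hecke lines}.

\begin{definition}
A line subbundle $L\subset E$ has \emph{type} $(d,a,b)$ if it has degree
$d$ and contains exactly $a$ marking lines and $b$ Hecke lines. Its
parabolic degree for the weight $\mu\in(0,1/2)$ is
\[
  \pdeg_\mu L=d+\mu(2a-m)+\mu(2b-n).
\]
We call $\calE$ \emph{stable} for the weight $\mu$ if $\pdeg_\mu L<0$ for
all $L$, and we write $M^s_\mu(C,m+n)$ for the moduli space of such bundles
\cite{Mehta-Seshadri}. For $\mu\ll1$ this complex manifold does not depend
on $\mu$, and we omit the subscript.
\end{definition}

\begin{definition}
Given a rank 2 bundle $F$ and lines $\ell_1,\dots,\ell_k$ in distinct
fibers, the \emph{Hecke transform} $H(F,\ell_1,\dots,\ell_k)$ is the
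subsheaf of sections of $F$ whose values in these fibers lie in the given
lines. It is a rank 2 bundle of degree $\deg F-k$.
\end{definition}

\begin{definition}[Boozer \cite{Boozer}]
The space $\calP_M^{tot}(C,m,n)$ consists of the isomorphism classes
$[\calE]$ with $[E,\ell_{q_1},\dots,\ell_{q_m}]\in M^s(C,m)$. It is a
$(\CP^1)^n$-bundle over $M^s(C,m)$. The space $\calP_M(C,m,n)$ is the open
subset on which $H(E,\ell_{p_1},\dots,\ell_{p_n})$ is semistable.
\end{definition}

The space $\calP_M(C,m,n)$ is empty if $2g+m\le2$, since $M^s(C,m)$ is then
empty. It is also empty if $g=0$ and $n$ is odd. Lemma \ref{lem:extremal}
shows that it is nonempty in all other cases.

\section{Curves of arbitrary genus}
\label{sec:genus}

\subsection{Line subbundles}

In place of a classification of Hecke modifications, we use the familiar
fact that semistability of a Hecke transform is parabolic semistability
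for an extreme weight.

\begin{lemma}
\label{lem:criterion}
We have $[\calE]\in\calP_M(C,m,n)$ if and only if the type $(d,a,b)$ of
every line subbundle of $E$ satisfies both of the following:
\begin{enumerate}
\item either $d<0$, or $d=0$ and $2a<m$;
\item $2b-n\le-2d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (1) is stability of $(E,\ell_{q_1},\dots,\ell_{q_m})$ for small
weight. Let $H=H(E,\ell_{p_1},\dots,\ell_{p_n})$. Since $E$ and $H$ have
the same generic fiber, $L\mapsto L\cap H$ is a bijection between their
line subbundles. The sections of $L\cap H$ are the sections of $L$ that
vanish at the $n-b$ points $p_i$ where $L_{p_i}\ne\ell_{p_i}$. Hence $H$ is
semistable if and only if $d-(n-b)\le-n/2$ for all $L$, which is (2).
\end{proof}

\begin{lemma}
\label{lem:extremal}
Suppose that $2g+m\ge3$, and that $n$ is even if $g=0$. Then some
$[\calE]\in\calP_M(C,m,n)$ has a line subbundle of type
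$(-1,\,m,\,(n+\epsilon(n))/2)$.
\end{lemma}

\begin{proof}
Write $p_1+\dots+p_n=I+J$ with $I,J$ effective and
$\deg I-\deg J=\epsilon(n)$. Let $L$ be a line bundle of degree $-1$, and
let $F$ be the extension of $L^{-1}$ by $L(-J)$ defined by a generic class
$e\in H^1(L^2(-J))$. Let $E\supset F$ be its pushout along $L(-J)\to L$.
For $x\in J$ let $\ell_x$ be the image of $F_x\to E_x$, which differs from
$L_x$. At all other marked points let $\ell_x=L_x$. Then $L$ has the
required type, and for $H=H(E,\ell_{p_1},\dots,\ell_{p_n})$ we have
extensions
\[
  0\to L\to E\to L^{-1}\to0,\qquad 0\to L(-J)\to H\to L^{-1}(-I)\to0.
\]
Their classes are the images of $e$ under the surjections onto $H^1(L^2)$
and $H^1(L^2(I-J))$, so both are generic.

We check condition (1) of Lemma \ref{lem:criterion}. Let $\bar e$ be the
class of $E$ in the $(g+1)$-dimensional space $H^1(L^2)$. A line subbundle
$L'\subset E$ of nonnegative degree maps nontrivially to $L^{-1}$. This map
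is not an isomorphism, since $\bar e\ne0$. So $L'\cong L^{-1}(-x)$ for a
point $x$. It has degree 0 and meets $L$ only in the fiber over $x$. This
proves (1) if $m\ge3$. Moreover, the existence of $L'$ forces $\bar e$ to
lie on the line
\[
  V_x=\ker\bigl(H^1(L^2)\to H^1(L^2(x))\bigr).
\]
If $m=1,2$, then $g\ge1$ and a generic $\bar e$ lies on no $V_{q_i}$, so
$L'$ contains no marking line. If $m=0$, then $g\ge2$ and a generic
$\bar e$ lies on no $V_x$, so $L'$ does not exist.

It remains to see that $H$ is semistable. If $n=0$, then $H=E$ and this
follows from (1). If $n>0$ is even, then $H$ is an extension of line
bundles of equal degree. If $n$ is odd, then $h^1(L^2(I-J))=g>0$, so the
extension does not split, and its quotient has degree $(\deg H+1)/2$. A
destabilizing line subbundle would map isomorphically to the quotient and
split the extension.
\end{proof}

\subsection{Embedding $\calP_M(C,m,n)\to M^s_\mu(C,m+n)$}

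\begin{proof}[Proof of Theorem \ref{thm:embedding}]
Suppose that $(m+\epsilon(n))\mu<1$. Take $[\calE]\in\calP_M(C,m,n)$ and a
line subbundle $L$ of type $(d,a,b)$, and apply Lemma \ref{lem:criterion}.
If $d=0$, then $2a-m<0$ and $2b-n\le0$, so $\pdeg_\mu L<0$. Otherwise
$d=-k$ with $k\ge1$. The integer $2b-n$ is at most $2k$, has the parity of
$n$, and vanishes if $n=0$. Hence $2b-n\le2k-2+\epsilon(n)$, and
\[
  \pdeg_\mu L\le-k+\mu m+\mu(2k-2+\epsilon(n))
  =(m+\epsilon(n))\mu-1-(k-1)(1-2\mu)<0.
\]
So $\calP_M(C,m,n)$ is a subset of $M^s_\mu(C,m+n)$. Near $[\calE]$, each
of these manifolds is the base of a universal deformation of $\calE$. For
$\calP_M(C,m,n)$ this holds because it is obtained locally from a universal
deformation of $(E,\ell_{q_1},\dots,\ell_{q_m})$, whose automorphisms are
scalars, by letting the Hecke lines vary freely. The inclusion is therefore
a local isomorphism, hence an open embedding.

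The subbundle of Lemma \ref{lem:extremal} has
$\pdeg_\mu L=(m+\epsilon(n))\mu-1$, which proves the last assertion.
\end{proof}

\section{Rational curves}
\label{sec:rational}

We recall the two maps compared in \cite[Section 4]{Boozer}. Fix distinct
points $\lambda_1,\dots,\lambda_{2r}\in\C\subset\CP^1$ and lines
$\ell_i=[a_i:b_i]$ in the fibers of $\calO\oplus\calO$ over them, such that
the Hecke transform is semistable. The Kamnitzer isomorphism sends these
data to the matrix $B\in\calY(S^2,2r)$ of multiplication by $z$ on
\[
  V=\C[z]^2/\{f\mid f(\lambda_i)\in\ell_i\text{ for all }i\},
\]
in the basis $(z^{r-1}e_1,z^{r-1}e_2,\dots,e_1,e_2)$. The Woodward
embedding sends $B$ to the lines $[X_i:Y_i]$, where
$(\lambda_i^{r-1}X_i,\lambda_i^{r-1}Y_i,\dots,X_i,Y_i)$ is a left
eigenvector of $B$ with eigenvalue $\lambda_i$. Boozer's second conjecture
is the following statement.

\begin{theorem}
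\label{thm:woodward}
For every $r$, the composite of these two maps is induced by the
automorphism
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ of
$\calO\oplus\calO$.
\end{theorem}

\begin{proof}
The functional $v_i(f_1,f_2)=-b_if_1(\lambda_i)+a_if_2(\lambda_i)$ vanishes
when $f(\lambda_i)\in\ell_i$, so it descends to $V$. It satisfies
$v_i(zf)=\lambda_iv_i(f)$. Its values on the basis therefore form a left
eigenvector of $B$, namely
$(-\lambda_i^{r-1}b_i,\lambda_i^{r-1}a_i,\dots,-b_i,a_i)$. The eigenvalues
are simple, so $[X_i:Y_i]=[-b_i:a_i]$.
\end{proof}

\section{Elliptic curves}
\label{sec:elliptic}

\subsection{Coordinates on $\calP_M^{tot}(X,1,n)$}

Let $X=\C/\Lambda$, where $\Lambda=\Z+\tau\Z$ and $\operatorname{Im}\tau>0$.
Put $p_0=q_1$ and choose lifts $z_i\in\C$ of $p_i$ for $i=0,\dots,n$. We use
the following consequences of Atiyah's classification \cite{Atiyah}. A
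rank 2 bundle of odd degree is stable if and only if it is indecomposable.
There is exactly one such bundle with each determinant, so any two differ
by tensoring with a line bundle. A semistable rank 2 bundle of degree 0 is
an extension of two line bundles of degree 0.

The next lemma is a version of the isomorphism
$\calP_M^{tot}(X,1,n)\cong(\CP^1)^{n+1}$ of \cite{Boozer} that treats all
$n+1$ points alike.

\begin{lemma}
\label{lem:symmetric}
Let $G$ be a stable rank 2 bundle of odd degree on $X$. There is an
isomorphism $\calP_M^{tot}(X,1,n)\cong\prod_{i=0}^n\mathbb P(G_{p_i})$ that
identifies $\calP_M(X,1,n)$ with the set of $(\ell_0,\dots,\ell_n)$ for
which $H(G,\ell_0,\dots,\ell_n)$ is semistable.
\end{lemma}

\begin{proof}
We may assume that $\det G=\calO(-p_0)$. As in Lemma \ref{lem:criterion},
the bundle $H(E,\ell_{q_1})$ is stable if and only if $d+a\le0$ for all
line subbundles of $E$, that is, if and only if
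$[E,\ell_{q_1}]\in M^s(X,1)$. In that case there is an isomorphism
$H(E,\ell_{q_1})\cong G$, unique up to a scalar. Let $\ell_0$ be the kernel
of $G_{p_0}\to E_{p_0}$, and let $\ell_i=\ell_{p_i}$ for $i\ge1$.
Conversely, we recover $E$ as $H(G,\ell_0)(p_0)\supset G$, and $\ell_{q_1}$
as the image of $G_{p_0}$. These constructions work in families and are
mutually inverse, and
$H(E,\ell_{p_1},\dots,\ell_{p_n})=H(G,\ell_0,\dots,\ell_n)(p_0)$.
\end{proof}

\begin{definition}
For odd $N>0$, let $G_N$ be the bundle whose sections are pairs of
functions $(f_1,f_2)$ with
\[
  (f_1,f_2)(z+1)=(f_1,-f_2)(z),\qquad
  (f_1,f_2)(z+\tau)=e^{-\pi\ii N(z+\tau/2)}(f_2,f_1)(z).
\]
\end{definition}

Comparing multipliers with those of the odd Jacobi theta function shows
that $\det G_N=\calO(N[0])$. The bundle $\End_0G_N$ of traceless
endomorphisms is the sum of the three nontrivial 2-torsion line bundles,
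spanned by the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$. In particular
$H^0(\End_0G_N)=0$, so $G_N$ is indecomposable and hence stable. We apply
Lemma \ref{lem:symmetric} to $G_N$. The lift $z_i$ identifies the fiber
over $p_i$ with $\C^2$, and we write $\ell_i=[a_i:b_i]$ and
$H=H(G_N,\ell_0,\dots,\ell_n)$. Theorem \ref{thm:elliptic} then follows
from Theorems \ref{thm:odd} and \ref{thm:even}.

\subsection{Calculate $\calP_M(X,1,n)$ for $n$ odd}

Let $(\omega_1,\omega_2,\omega_3)=(\tau/2,(1+\tau)/2,1/2)$, and define
\[
  w_\alpha(z)=\sqrt{\wp(z)-\wp(\omega_\alpha)}=1/z+O(z).
\]
These are the coefficients of the classical elliptic $r$-matrix (see
\cite{Belavin-Drinfeld}). Each $w_\alpha$ is an odd meromorphic function
with poles only on $\Lambda$. It has period $2\omega_\alpha$, and changes
sign under translation by $2\omega_\beta$ for $\beta\ne\alpha$. Thus
$w_\alpha\sigma_\alpha$ is a meromorphic section of $\End_0G_N$. Define a
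skew-symmetric matrix $A=(A_{ij})_{0\le i,j\le n}$ by $A_{ii}=0$ and
\begin{align*}
  A_{ij}={}&w_1(z_i-z_j)(a_i^2-b_i^2)(a_j^2-b_j^2)
  -w_2(z_i-z_j)(a_i^2+b_i^2)(a_j^2+b_j^2)\\
  &+4w_3(z_i-z_j)a_ib_ia_jb_j.
\end{align*}

\begin{theorem}
\label{thm:odd}
We have $H^0(\End_0H)\cong\ker A$. For $n$ odd, $H$ is unstable if and only
if $\Pf A=0$.
\end{theorem}

\begin{proof}
The nilpotent matrix
\[
  \nu_j=\begin{pmatrix}-a_jb_j&a_j^2\\-b_j^2&a_jb_j\end{pmatrix}
  =\frac{a_j^2-b_j^2}{2}\,\sigma_1+\frac{\ii(a_j^2+b_j^2)}{2}\,\sigma_2
  -a_jb_j\,\sigma_3=:\sum_\alpha\nu_j^\alpha\sigma_\alpha
\]
has kernel and image $\ell_j$. Choose a basis $v_1,v_2$ of $\C^2$ with
$v_1\in\ell_j$. Near $z_j$ the sheaf $H$ is generated by $v_1$ and
$(z-z_j)v_2$. Consequently a meromorphic section $\Phi$ of $\End_0G_N$
preserves $H$ near $z_j$ if and only if its polar part is a multiple of
$\nu_j/(z-z_j)$ and $\tr(\nu_j\Phi)$ vanishes at $z_j$.

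Put $\Phi_j=\sum_\alpha\nu_j^\alpha w_\alpha(z-z_j)\sigma_\alpha$. Since
$H^0(\End_0G_N)=0$, the sections with the permitted polar parts and no
other poles have basis $\Phi_0,\dots,\Phi_n$. For $i\ne j$ we have
$\tr(\nu_i\Phi_j(z_i))=A_{ij}/2$. Also $\tr(\nu_i\Phi_i)$ vanishes at $z_i$,
because $\tr(\nu_i^2)=0$ and the $w_\alpha$ have no constant term. So
$\sum_jt_j\Phi_j$ preserves $H$ if and only if $At=0$.

For $n$ odd, $H$ has odd degree. It is then either stable, in which case
$H^0(\End_0H)=0$, or unstable and decomposable, in which case
$H^0(\End_0H)\ne0$.
\end{proof}

\subsection{Calculate $\calP_M(X,1,n)$ for $n$ even}

Now take $N=n+1$. For $j\in\frac12\Z$ and $c\in\C$ define
\begin{align*}
  \vartheta_j(z)&=\sum_{k\in j+N\Z}e^{2\pi\ii(k^2\tau/N+kz)},\\
  \Theta_c&=\det\Bigl(b_i\,\vartheta_j(z_i+2c/N)
  -a_i\,\vartheta_{j+N/2}(z_i+2c/N)\Bigr)_{0\le i,j\le n}.
\end{align*}

\begin{theorem}
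\label{thm:even}
Let $n$ be even, and fix $c,c'\in\C$ such that neither $c-c'$ nor
$c+c'+z_0+\dots+z_n$ lies in $\Lambda$. Then $H$ is unstable if and only if
$\Theta_c=\Theta_{c'}=0$.
\end{theorem}

\begin{proof}
Let $M_c=\calO([-c]-[0])$, the line bundle with multipliers $1$ and
$e^{-2\pi\ii c}$. We have
\[
  \vartheta_j(z+1)=e^{2\pi\ii j}\vartheta_j(z),\qquad
  \vartheta_j(z+\tau)=e^{-\pi\ii N(z+\tau/2)}\vartheta_{j+N/2}(z).
\]
So the pairs $(\vartheta_j,\vartheta_{j+N/2})(z+2c/N)$ for $j=0,\dots,n$
are sections of $G_N\otimes M_c$. Their Fourier expansions show that they
are linearly independent. They form a basis, since a stable bundle of
degree $N>0$ on $X$ has $h^0=N$. Therefore $\Theta_c=0$ if and only if
$H^0(H\otimes M_c)\ne0$.

The bundle $H$ has degree 0 and determinant $M_{z_0+\dots+z_n}$. If it is
unstable, then it has a line subbundle of positive degree, and every
$\Theta_c$ vanishes. If it is semistable, then it is an extension of $M_u$
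by $M_v$ for some $u,v$ with $u+v\equiv z_0+\dots+z_n$ modulo $\Lambda$. In
that case $\Theta_c=0$ forces $c\equiv-u$ or $c\equiv-v$. By our choice of
$c$ and $c'$, this cannot happen for both.
\end{proof}

\section{Applications to topology}
\label{sec:topology}

\subsection{Splittings and mapping class group actions}

Let $\Sigma$ be a closed oriented surface of genus $g$, with points
$p_1,\dots,p_{2r}$ and a disk $D$ disjoint from them. Any auxiliary points
$q_i$ are placed in $D$. Let $\Gamma$ be the group of isotopy classes of
diffeomorphisms that preserve the set $\{p_1,\dots,p_{2r}\}$ and fix $D$
pointwise. It maps to the usual mapping class groups, with or without the
points $q_i$, so an action of any of these gives an action of $\Gamma$.

\begin{definition}
A \emph{genus $g$, $r$-bridge splitting} of a link in a 3-manifold is a
decomposition $(U_0,A_0)\cup_\Sigma(U_1,A_1)$ into handlebodies $U_i$, each
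containing a system $A_i$ of $r$ unknotted arcs with endpoints
$p_1,\dots,p_{2r}$. To \emph{reglue} by $\gamma\in\Gamma$ is to identify
$x\in\partial U_1$ with $\gamma(x)\in\partial U_0$.
\end{definition}

\begin{definition}
\label{def:tame}
An \emph{action} of $\Gamma$ on a symplectic manifold $\calY$ is a
homomorphism from $\Gamma$ to the group of symplectomorphisms modulo
Hamiltonian isotopy, with no condition on supports. It is \emph{tame} if
one of the following holds:
\begin{enumerate}
\item For some Riemannian metric on $\calY$, not necessarily complete,
each element of $\Gamma$ has a representative with bounded derivative.
\item The manifold $\calY$ is the completion of a Liouville domain, and
each element of $\Gamma$ is represented by an exact symplectomorphism. In
this case Lagrangians are required to be exact.
\end{enumerate}
\end{definition}

\begin{definition}
For closed embedded Lagrangians $L,L'\subset\calY$, let $\iota(L,L')$ be
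the least cardinality of $\psi(L)\cap L'$, where $\psi$ ranges over the
compactly supported Hamiltonian diffeomorphisms for which the intersection
is transverse.
\end{definition}

A Hamiltonian can be cut off away from the track of a closed Lagrangian, so
$\iota(L_0,\gamma L_1)$ is well defined for $\gamma\in\Gamma$. In the
program of \cite{Boozer}, the two halves of a splitting determine closed
Lagrangians $L_0$ and $L_1$, and the link obtained by regluing is assigned
the group $HF(L_0,\gamma L_1)$. All that we need to know about Floer
homology is that it is invariant under Hamiltonian isotopy and is computed
by a complex generated by transverse intersection points. Its rank is then
at most $\iota(L_0,\gamma L_1)$.

\subsection{Torus knots}

Let $F_j$ denote the Fibonacci numbers, with $F_1=F_2=1$.

\begin{lemma}
\label{lem:knots}
For $g,r\ge1$ there are a genus $g$, $r$-bridge splitting of the unknot in
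$S^3$ and elements $\phi,\beta\in\Gamma$ such that, for all $k\ge1$,
regluing by $\gamma_k=\phi^k\beta\phi^{-k}$ gives the torus knot
$K_k=T(F_{2k},F_{2k+1})$ in $S^3$.
\end{lemma}

\begin{proof}
First let $g=r=1$, and let $\Sigma$ be the standard torus in $S^3$. Choose
a simple closed curve of class $(1,0)$, and divide it at $p_1,p_2$ into two
arcs $a$ and $b$. Let $A_i$ be the result of pushing the interior of $a$
into $U_i$. Choose a diffeomorphism $\phi$ that is the identity on a disk
neighborhood of $a$ and acts on $H_1(\Sigma)$ by
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Any two
embeddings of an interval in $\Sigma$ are ambient isotopic. So there is a
diffeomorphism $\beta$ that fixes $p_1$ and $p_2$, takes $a$ to $b$, and is
isotopic to the identity when the marked points are forgotten.

The map $\gamma_k$ is then also isotopic to the identity of the unmarked
torus. It thus extends to a diffeomorphism of $U_1$ that is a product on a
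collar containing $A_1$. This extension identifies the reglued manifold
with $S^3$, and the reglued knot with the union of $A_0$ and a copy of
$\gamma_k(a)=\phi^k(b)$ pushed into $U_1$. The knot is isotopic to the
simple closed curve $a\cup\phi^k(b)=\phi^k(a\cup b)$, whose class is
$(F_{2k+1},F_{2k})$.

After an isotopy of $\beta$ fixing $p_1$ and $p_2$, both $\beta$ and $\phi$
are the identity on a small disk $D'$ about $p_2$. Inside the ball
$D'\times[-1,1]$, stabilize the Heegaard surface $g-1$ times and introduce
$r-1$ canceling pairs of bridges. Choose $D$ inside this ball as well, and
extend $\phi$ and $\beta$ by the identity. These modifications commute with
regluing and do not change the knot, which proves the general case.
\end{proof}

\subsection{A lower bound for Khovanov homology}

We use two published results on the Khovanov homology of the positive torus
links $T(p,q)$. Superscripts denote homological degree.

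\begin{theorem}[{Sto\v si\'c \cite[Section 4]{Stosic}}]
\label{thm:stosic}
For $p\ge2$ and $i<2p-1$, the group $\Kh^i(T(p,q))$ is the same for all
$q>p$, up to a shift of the quantum grading.
\end{theorem}

\begin{theorem}[{Hogancamp \cite[Section 1]{Hogancamp}, with Rozansky
\cite{Rozansky}}]
\label{thm:hogancamp}
Let
\[
  W_p=\Q[x_0,\dots,x_{p-1}]/(x_0^2)\otimes
  {\textstyle\bigwedge}[\eta_1,\dots,\eta_{p-1}],
\]
with $\deg x_k=(-2k,2k+2)$ and $\deg\eta_k=(-2k-1,2k+4)$. There is a
differential of bidegree $(1,0)$ on $W_p$ that vanishes on polynomials in
the $x_k$, such that for each $i$ and all sufficiently large $q$ divisible
by $p$ we have $\dim H^{-i}(W_p)=\dim\Kh^i(T(p,q);\Q)$.
\end{theorem}

Our $x_k$ and $\eta_k$ are Hogancamp's $u_{k+1}$ and $\xi_{k+1}$. His
theorem is a weak form of a conjecture of Gorsky, Oblomkov and Rasmussen
\cite{GOR}, which predicts the differential. We will need only the degrees.

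\begin{lemma}
\label{lem:growth}
For $q>p\ge2$ and $s\ge2$ we have
\[
  \dim\Kh(T(p,q);\Q)\ge\frac1{s!}\binom{p-2}{s-1}-2p^{s-2}.
\]
\end{lemma}

\begin{proof}
Put $w=p-1$. By Theorems \ref{thm:stosic} and \ref{thm:hogancamp}, it
suffices to bound $\dim H^{-2w}(W_p)$ from below. The monomials
$x_{k_1}\cdots x_{k_s}$ with all $k_i\ge1$ and $\sum k_i=w$ are cycles of
bidegree $(-2w,2w+2s)$. There are at least $\binom{w-1}{s-1}/s!$ distinct
such monomials.

Boundaries in this bidegree come from bidegree $(-2w-1,2w+2s)$. The two
degrees of $x_k$ add up to 2, and those of $\eta_k$ add up to 3. So a
monomial of the latter bidegree with $a$ factors $x_k$ and $b$ factors
$\eta_k$ has $2a+3b=2s-1$. This gives $b=2j+1$ and $a=s-2-3j$ for some
$j\ge0$. The monomial has $s-1-j$ factors, whose indices lie in
$\{0,\dots,p-1\}$ and add up to $w-j$. For each $j$ there are therefore at
most $p^{s-2-j}$ such monomials, and there are at most $2p^{s-2}$ in all.
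\end{proof}

\subsection{An upper bound for Lagrangian intersections}

The following is the Crofton inequality of \c{C}ineli, Ginzburg and G\"urel
\cite[Section 5]{CGG}; Bae and Lee \cite{Bae-Lee} use it in a similar way
to bound categorical entropy. We include the argument.

\begin{lemma}
\label{lem:crofton}
Fix a closed Lagrangian $L_0\subset\calY$ and a Riemannian metric on
$\calY$. There is a constant $c$ such that $\iota(L_0,L)\le c\vol(L)$ for
every closed Lagrangian $L$.
\end{lemma}

\begin{proof}
Identify a neighborhood of $L_0$ with a neighborhood of the zero section of
$T^*L_0$. Embed $L_0$ in some $\R^d$, and put $f_v(x)=\langle v,x\rangle$.
For $v$ in a neighborhood of a small closed ball $B\subset\R^d$ about the
origin, the graph $L^v$ of $df_v$ is Hamiltonian isotopic to $L_0$, and
$\Psi(v,x)=df_v(x)$ is a submersion to $\calY$.

Let $Q$ be the $d$-manifold $\Psi^{-1}(L)\cap(\operatorname{int}B\times L_0)$.
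The compact set $B\times L_0$ is covered by finitely many relatively compact
charts in which $\Psi$ is a linear projection. Hence
$\vol(Q)\le c'\vol(L)$ with $c'$ independent of $L$. The projection
$Q\to B$ does not increase volume, so
\[
  \int_B\#(L^v\cap L)\,dv\le c'\vol(L).
\]
By Sard's theorem $L^v$ is transverse to $L$ for almost all $v$, and we can
take $c=c'/\vol(B)$.
\end{proof}

\begin{lemma}
\label{lem:upper}
Fix a tame action of $\Gamma$, closed Lagrangians $L_0,L_1$, and a finite
set $S\subset\Gamma$. There are constants $c$ and $\kappa$ such that
$\iota(L_0,s_1\cdots s_jL_1)\le c\kappa^j$ for all $j$ and all
$s_1,\dots,s_j\in S$.
\end{lemma}

\begin{proof}
In case (1) of Definition \ref{def:tame}, choose representatives $f_s$ with
bounded derivative. Each $f_s$ multiplies volumes of Lagrangians by at most
a constant $\kappa$, and Lemma \ref{lem:crofton} applies.

In case (2), choose exact representatives $f_s$, and let $\rho_t$ be the
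Liouville flow. Choose a Liouville domain $W\supset L_1$ with completion
$\calY$. For $T$ large, each map $\rho_{-T}f_s$ sends the compact set $W$
into itself, and its derivative is bounded there. The Lagrangians
\[
  (\rho_{-t}f_{s_1})\cdots(\rho_{-t}f_{s_j})(L_1),\qquad0\le t\le T,
\]
are closed, embedded and exact, so they are all Hamiltonian isotopic. The
one at $t=0$ represents $s_1\cdots s_jL_1$. The one at $t=T$ has volume at
most $\kappa^j\vol(L_1)$ for a constant $\kappa$, and again Lemma
\ref{lem:crofton} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Take the splitting and the classes $\gamma_k$ of Lemma \ref{lem:knots}.
Lemma \ref{lem:upper} with $S=\{\phi,\phi^{-1},\beta\}$ gives
$\iota(L_0,\gamma_kL_1)\le c\kappa^{2k+1}$. On the other hand
$F_{2k}\ge2^{k-1}$. So by Lemma \ref{lem:growth}, for each $s\ge2$ there is
$c_s>0$ with
\[
  \dim\Kh(K_k;\Q)\ge c_s2^{(s-1)k}
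\]
for all large $k$. Now choose $s$ with $2^{s-1}>\kappa^2$.
\end{proof}

\begin{remark}
Passing from $\Q$ to another field cannot decrease the dimension of
Khovanov homology, and reduced homology has at least half the dimension of
unreduced homology. So Theorem \ref{thm:obstruction} holds for these
variants as well.
\end{remark}

The same knots obstruct algebraic models. The upper bound is now the
complexity estimate of Dimitrov, Haiden, Katzarkov and Kontsevich
\cite{DHKK}.

\begin{theorem}
Let $\Gamma$ act by exact autoequivalences, up to isomorphism, on a
triangulated category over a field that has a split-generator $G$. Let
$L_0,L_1$ be objects, put $h(A)=\sum_i\dim\Hom(L_0,A[i])$, and suppose that
$h(G)<\infty$. Then $h(\gamma_kL_1)/\dim\Kh(K_k;\Q)\to0$.
\end{theorem}

\begin{proof}
Choose $\kappa$ such that each of $L_1$, $\phi^{\pm1}G$ and $\beta G$ is a
summand of an iterated extension of at most $\kappa$ shifts of $G$. The
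function $h$ is subadditive on exact triangles. So for all
$\gamma\in\Gamma$ and $s\in\{\phi^{\pm1},\beta\}$ we have
$h(\gamma L_1)\le\kappa h(\gamma G)$ and $h(\gamma sG)\le\kappa h(\gamma G)$.
Thus $h(\gamma_kL_1)\le\kappa^{2k+2}h(G)$, and we conclude as before.
\end{proof}

\subsection{Monodromy of $\calP_M(C,m,2)$}

From now on $g\ge1$, $r=1$, $m\in\{1,3\}$ and $0<\mu<1/(m+2)$. We write
$M=M^s_\mu(C,m+2)$. By Theorem \ref{thm:embedding}, $\calP_M(C,m,2)$ is an
open subset of $M$. We describe its complement, and then show how to move
the complement by Hamiltonian flows.

\begin{lemma}
\label{lem:boundary}
The manifold $M$ is projective, and the complement of $\calP_M(C,m,2)$ in
$M$ is a union $Z^1\cup Z^2$ of two closed complex submanifolds, possibly
empty or disconnected, that meet transversely. They vary smoothly with the
marked curve. Moreover $H^1(\calP_M(C,m,2);\R)=0$.
\end{lemma}

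\begin{proof}
Put $k=(m+1)/2$. Since $(m+2)\mu<1$ and $m+2$ is odd, no line subbundle has
parabolic degree 0. So $M$ is projective. It consists of the $[\calE]$ for
which $E$ is semistable and no degree 0 line subbundle contains more than
$k$ of the $m+2$ lines. For a nonempty set $I$ of marked points, let
$Z_I\subset M$ be the locus where some degree 0 line subbundle $L$ contains
the lines over $I$. By Lemma \ref{lem:criterion}, the complement of
$\calP_M(C,m,2)$ is the union of
\[
  Z^1=Z_{\{p_1,p_2\}},\qquad
  Z^2=\bigcup_{I\subset\{q_1,\dots,q_m\},\ |I|=k}Z_I.
\]
For these sets we have $|I|\ge k$, so $L$ contains no further line. Two
distinct degree 0 line subbundles $L,L'$ give an isomorphism
$L\oplus L'\cong E$, so they meet in no fiber. It follows that $L$ is
unique. It also follows that the union defining $Z^2$ is disjoint, since
for $m=3$ any two of the sets $I$ overlap.

Let $\calA$ be the sheaf of traceless endomorphisms of $E$ that preserve
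all the lines, so that $T_{[\calE]}M=H^1(\calA)$. Let $\calA_L$ be the
subsheaf that also preserves $L$. There is an exact sequence
\[
  0\to\calA_L\to\calA\to L^{-2}(-I)\to0.
\]
Deformations of the pair $(\calE,L)$ have tangent space $H^1(\calA_L)$.
They are unobstructed, also when the marked curve is deformed, since
$H^2(\calA_L)=0$. As $H^0(L^{-2}(-I))=0$, the space of pairs immerses in
$M$ with normal space $H^1(L^{-2}(-I))$, of dimension $g-1+|I|$. The
immersion is injective by uniqueness of $L$. It is proper by properness of
the Quot scheme, since a degree 0 invertible subsheaf of the semistable
bundle $E$ is automatically a subbundle. Thus $Z_I$ is a closed submanifold
that varies smoothly with the marked curve.

At a point of $Z^1\cap Z_I$, where $Z_I\subset Z^2$, the two subbundles
$L'$ and $L$ are distinct by stability. So the map
$\calA\to L'^{-2}(-p_1-p_2)\oplus L^{-2}(-I)$ is generically surjective,
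and hence surjective on $H^1$. This proves transversality.

Fix $x\in C$. For a fixed large $j$, every semistable $E$ with trivial
determinant is an extension of $\calO(jx)$ by $\calO(-jx)$, because $E(jx)$
is globally generated and so has a nowhere vanishing section. Therefore $M$
is unirational, and $H^1(M;\R)=0$. Unless $g=m=1$, the set $Z^1\cup Z^2$
has complex codimension at least 2, and removing it does not change $H^1$.
If $g=m=1$, then $\calP_M(C,1,2)$ is the complement of a curve in
$(\CP^1)^3$ by \cite{Boozer}, and again $H^1$ vanishes.
\end{proof}

The angles between two symplectic submanifolds can change in a family, so
one cannot expect a smooth Hamiltonian isotopy to carry both of them along.
For our purposes a flow that is only Lipschitz along their intersection is
enough.

\begin{lemma}
\label{lem:transport}
Let $(R,\omega)$ be a closed symplectic manifold with a Riemannian metric.
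Let $Z^1_t$ and $Z^2_t$, for $t\in[0,1]$, be smooth families of closed
symplectic submanifolds that meet transversely in symplectic submanifolds
$S_t$. Put $P_t=R-(Z^1_t\cup Z^2_t)$. Then there is a smooth family of
symplectomorphisms $\psi_t:P_0\to P_t$ with $\psi_0=\mathrm{id}$ and with
bounded derivatives. If the data depend smoothly on a further parameter in
$[0,1]$, then $\psi_t$ can be chosen to do so as well.
\end{lemma}

\begin{proof}
Consider first a single smooth family $Z_t$ of closed symplectic
submanifolds. Represent its normal velocity by a section $v_t$ of the
symplectic orthogonal of $TZ_t$. The covector $\omega(v_t,\cdot)$ vanishes
on $TZ_t$. So there is a smooth family of functions $h_t$ on $R$ with
\begin{equation}
  \label{eq:jet}
  h_t=0\quad\text{and}\quad dh_t=\omega(v_t,\cdot)\qquad\text{along }Z_t.
\end{equation}
The Hamiltonian flow of $h_t$ carries $Z_0$ to $Z_t$. Applying this to
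$S_t$, we reduce to the case that $S_t=S$ is constant.

Now choose $h^i_t$ satisfying \eqref{eq:jet} for $Z^i_t$. The normal
velocity of $Z^i_t$ is zero on $S$, so both $h^i_t$ and $dh^i_t$ vanish on
$S$. Choose smooth functions $u^i_t$ that equal the squared distance to
$Z^i_t$ near $Z^i_t$ and are positive elsewhere. On $R-S$ define
\[
  h_t=\frac{u^2_th^1_t+u^1_th^2_t}{u^1_t+u^2_t}.
\]
The difference $h_t-h^1_t=u^1_t(h^2_t-h^1_t)/(u^1_t+u^2_t)$ vanishes to
second order along $Z^1_t-S$. So $h_t$ satisfies \eqref{eq:jet} along
$Z^1_t-S$, and by symmetry along $Z^2_t-S$.

Let $\delta$ be the distance to $S$, with $\delta=1$ if $S$ is empty. By
transversality and compactness, $u^1_t+u^2_t$ is bounded below by a
positive multiple of $\delta^2$. The denominator of $h_t$ is smooth on $R$
and vanishes to order 2 along $S$, and the numerator is smooth and vanishes
to order 4. The quotient rule gives a constant $c$ such that the
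Hamiltonian vector field $V_t$ of $h_t$ satisfies
\[
  |V_t|\le c\,\delta,\qquad|\nabla V_t|\le c.
\]
By the first bound, no trajectory reaches $S$ in finite time in either
direction, so the flow $\psi_t$ is defined on all of $R-S$. By the second
bound and Gronwall's inequality, $\|d\psi_t\|\le e^c$. The flow carries
$Z^i_0-S$ onto $Z^i_t-S$, and hence $P_0$ onto $P_t$. All choices can be
made smoothly in an additional parameter.
\end{proof}

Let $\calT$ be the Teichm\"uller space of
$(\Sigma,q_1,\dots,q_m,p_1,p_2)$. Let $R$ be the space of conjugacy classes
of $SU(2)$ representations of the fundamental group of the punctured
surface, with eigenvalues $e^{\pm2\pi\ii\mu}$ around each puncture. The
Mehta--Seshadri correspondence \cite{Mehta-Seshadri} identifies the family
of spaces $M$ over $\calT$ with $R\times\calT$, smoothly and
$\Gamma$-equivariantly. The canonical K\"ahler form of each fiber becomes
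the Atiyah--Bott--Goldman form on $R$. For $y\in\calT$, let $P_y\subset R$
be the image of the corresponding space $\calP_M(C,m,2)$. Each
$\gamma\in\Gamma$ acts on $R$ by a symplectomorphism $\gamma_R$, and
$\gamma_R(P_y)=P_{\gamma y}$.

\begin{definition}
A \emph{parallel transport} along a smooth path $y_t$ in $\calT$ is any
smooth family of symplectomorphisms $\psi_t:P_{y_0}\to P_{y_t}$ with
$\psi_0=\mathrm{id}$. A \emph{monodromy} of $\gamma\in\Gamma$ is a
symplectomorphism $\gamma_R\psi_1$ of $P_{y_0}$, where $\psi_t$ is a
parallel transport along a path from $y_0$ to $\gamma^{-1}y_0$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:monodromy}]
Complex submanifolds of a K\"ahler manifold are symplectic. So by Lemmas
\ref{lem:boundary} and \ref{lem:transport}, every path admits a parallel
transport whose derivative is bounded with respect to a fixed metric on the
compact manifold $R$. Thus every $\gamma$ has a monodromy with bounded
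derivative.

If $\psi_t$ and $\psi'_t$ are any two parallel transports along the same
path, then $\psi'_1(\psi'_t)^{-1}\psi_t$ is a symplectic isotopy from
$\psi'_1$ to $\psi_1$. Two paths with the same endpoints are homotopic,
since $\calT$ is contractible, and the last assertion of Lemma
\ref{lem:transport} gives a symplectic isotopy between parallel transports
along them. Since $H^1(P_{y_0};\R)=0$, symplectic isotopies are
Hamiltonian. So the monodromy of $\gamma$ is unique up to Hamiltonian
isotopy. Finally, for monodromies of $\gamma$ and $\gamma'$ we have
\[
  (\gamma_R\psi_1)(\gamma'_R\psi'_1)
  =(\gamma\gamma')_R\,\bigl((\gamma'_R)^{-1}\psi_1\gamma'_R\bigr)\,\psi'_1.
\]
The right side is a monodromy of $\gamma\gamma'$, taken along a
concatenation of paths. So we obtain an action, and it satisfies
condition (1) of Definition \ref{def:tame}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:false}]
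Let $L_0$ and $L_1$ be any closed Lagrangians assigned to the two halves of
the splitting of Lemma \ref{lem:knots} with $r=1$. By Theorems
\ref{thm:obstruction} and \ref{thm:monodromy}, for all large $k$ we have
\[
  \operatorname{rank}HF(L_0,\gamma_kL_1)\le\iota(L_0,\gamma_kL_1)
  <\dim\Kh(K_k;\Q).\qedhere
\]
\end{proof}

\end{document}
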